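# A short proof of the Dranishnikov–West theorem, with one-dimensional spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dranishnikov and West proved that $(\mathbb Z/p)^{\mathbb N}$ acts on a two-dimensional compactum with orbit space of any prescribed dimension $n=2,3,\dots,\infty$. We give a short proof that uses no cohomological dimension theory. Its one nonstandard step is a count with base-$p$ digits. The proof gives more: the compactum can be one-dimensional, and a variation makes the action free. This answers three questions of Levin.

## 1. Introduction

Fix a prime $p$, and put $G=\prod_{i=1}^\infty\mathbb Z/p$ and $I=[0,1]$. A *compactum* is a compact metric space, and $\dim$ is covering dimension.

A map $f:Y\to I^d$ is *essential* if the map of pairs $(Y,f^{-1}\partial I^d)\to(I^d,\partial I^d)$ is not homotopic to one with image in $\partial I^d$. A compactum is *strongly infinite-dimensional* if it has a map onto $I^{\mathbb N}$ whose projections to finitely many coordinates are all essential.

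**Theorem (Dranishnikov–West [DW, main theorem and Theorems A, B]).** *For each $n=2,3,\dots,\infty$, the group $G$ acts on a two-dimensional compactum $X$ with $\dim X/G=n$. For finite $n$ one can have $\dim X\times X=3$. For $n=\infty$ the orbit space can be strongly infinite-dimensional.*

### Previous work

The proof in [DW] begins with a resolution theorem, their Theorem C: every compactum is the orbit space of a $G$-action on a compactum of mod $p$ cohomological dimension at most 1. This is applied to spaces supplied by Dranishnikov's realization theorem, and the dimension is bounded using theorems of Bockstein and Alexandroff. The strongly infinite-dimensional case needs a second construction, based on the generalized Eilenberg theorem and Alexander duality. An error in the 1997 proof of Theorem C was repaired by Z. Yang [Y] and by the authors.

Levin [L2, Theorem 3.1] showed that every compactum of $\mathbb Z[1/p]$-cohomological dimension 1 is the orbit space of a $G$-action on a compactum of dimension at most 2. His argument uses Theorem C and further results of extension theory.

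In [L1], Levin obtained free actions on one-dimensional compacta with infinite-dimensional orbit spaces, using profinite groups that need not be abelian. In [L2, §3] he asked whether an *abelian* Cantor group can act on a one-dimensional compactum

1. with three-dimensional orbit space;
2. freely, with three-dimensional orbit space;
3. with infinite-dimensional orbit space.

I know of no earlier answer to these questions.

### What is new

**Theorem 1.** *For each $n=1,2,\dots,\infty$, the group $G$ acts on a one-dimensional compactum $X$ with $\dim X/G=n$. For $n=\infty$ the orbit space is strongly infinite-dimensional.*

**Theorem 2.** *The action in Theorem 1 can be chosen free.*

*Theorem 1 implies the Dranishnikov–West theorem.* For $n\ge2$, replace $X$ by $X\sqcup B$, where $B$ is any two-dimensional compactum with trivial action. To obtain the clause about the square, let $B$ be Boltyanskii's compactum, which has $\dim B=2$ and $\dim B\times B=3$ [Bo]. Since $\dim X\times X\le2$ and $\dim X\times B\le3$, the square of $X\sqcup B$ has dimension 3. This holds for $n=\infty$ too. ∎

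Theorem 1 is proved in §§2–4, by one construction for all $n$. It bypasses Theorem C, which we neither use nor reprove. Section 5 proves Theorem 2 and is not needed for the rest.

### The idea

Replace each simplex by the space of families of points on its edges, indexed by $(\mathbb Z/p)^k$, and map a family to its average. Choosing one member of the family gives a map to a graph. This makes the limit space one-dimensional. The average, unlike the chosen member, descends to the orbit space. For large $k$ it is surjective there in mod $p$ homology, which keeps the dimension of the orbit space large.

Replacing simplices and passing to an inverse limit is the classical method of Pontryagin and Kolmogorov, formalized by Williams [Wi]. Building the replacement from a skeleton follows the Edwards–Walsh construction [Wa]. The spaces $P_k$ below are permutation products, a classical subject (see [S] for the cyclic case). The map $\Phi$ in §2 is a form of the Alexander–Whitney approximation to the diagonal.

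### Tools

All homology and cohomology has coefficients in $\mathbb F_p$, and $S_*$ denotes singular chains. Besides elementary homology theory [H], Theorem 1 uses three textbook facts.

* **Acyclic carriers** [M, §13]. To each cell $c$ of a $\Delta$-complex assign a subcomplex $S(c)$ of an augmented chain complex $S$. Suppose that each $S(c)$ has zero reduced homology, and that $S(c')\subset S(c)$ when $c'$ is a face of $c$. Then there is an augmentation-preserving chain map $s$ from simplicial chains to $S$ with $s(c)\in S(c)$. Any two such maps are joined by a chain homotopy $h$ with $h(c)\in S(c)$.
* **Čech cohomology** [ES, Chapters IX–X]. It takes inverse limits of compact pairs to direct limits, and it vanishes above the covering dimension.
* **Small fibres** [HW]. If a compactum has maps to compacta of dimension at most $d$ whose fibres have arbitrarily small diameter, then its dimension is at most $d$.

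## 2. The counting lemma

Put $A_k=(\mathbb Z/p)^k$. For a space $Z$, the group $A_k$ acts on the space $Z^{A_k}$ of families $(x_a)_{a\in A_k}$ by translating the indices. Put
$$P_k(Z)=Z^{A_k}/A_k .$$
Write $A_{k+m}=A_k\times A_m$. Repeating coordinates, $(x_a)_a\mapsto(x_a)_{(a,b)}$, gives natural inclusions $\iota:P_k(Z)\to P_{k+m}(Z)$.

**Lemma 3.** *Let $\Gamma$ be a finite connected graph. If $1\le j\le m$, then $\iota_*:H_j(P_k(\Gamma))\to H_j(P_{k+m}(\Gamma))$ is zero.*

*Proof.* The functors $P_k$ preserve homotopies, so we may assume that $\Gamma$ is a wedge of circles. Parametrize each circle by $[0,1)$, with $0$ at the base point. The parameter of any other point is its *height*.

**Cells.** Let $t_1<\dots<t_j$ be the distinct heights of the coordinates of a point of $\Gamma^{A_k}$. Let $t=(t_1,\dots,t_j)$ vary over the open simplex
$$D_j=\{0<t_1<\dots<t_j<1\},$$
with each coordinate staying on its circle or at the base point. This traces out an open $j$-cell. These cells form a finite CW structure on $\Gamma^{A_k}$, namely the standard subdivision of the product cubes into simplices. Translations permute the cells and preserve the parameter $t$. Hence $P_k(\Gamma)$ is a CW complex whose open $j$-cells are parametrized by $D_j$. The same holds for $P_{k+m}(\Gamma)$.

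**A cellular map.** Write $u\in[0,1)$ in base $p$ as $0.u_1u_2\ldots$, with no infinite tail of digits $p-1$. Put
$$\beta(u)=(u_1,\dots,u_m)\in A_m,\qquad \rho(u)=0.u_{m+1}u_{m+2}\ldots$$
For $b\in A_m$, define $\varphi_b:\Gamma\to\Gamma$ on each circle by
$$\varphi_b(u)=\begin{cases}\rho(u)&\text{if }\beta(u)=b,\\ 0&\text{otherwise.}\end{cases}$$
This map stretches one arc over the whole circle and collapses the rest, so it is continuous and homotopic to the identity. Applying these homotopies coordinatewise is $A_k$-equivariant. Hence $\iota$ is homotopic to
$$\Phi:P_k(\Gamma)\to P_{k+m}(\Gamma),\qquad \Phi[(x_a)_a]=[(\varphi_b(x_a))_{(a,b)}].$$

In words, $\Phi$ moves the first $m$ digits from the height to the index. A coordinate with index $a$ and height $u$ becomes one with index $(a,\beta(u))$ and parameter $\rho(u)$ on the same circle. All other coordinates are at the base point. The number of distinct heights does not increase, so $\Phi$ is cellular. We show that it is zero on cellular $j$-chains.

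**The count.** Fix an open $j$-cell $e\cong D_j$ of the source and a point $y$ in an open $j$-cell $e'$ of the target. Put $F=e\cap\Phi^{-1}(y)$.

For $t\in F$, the numbers $\rho(t_1),\dots,\rho(t_j)$ are the $j$ heights of $y$ in some order. So they are distinct and nonzero, and $F$ is finite. Near $t$, the map $\Phi$ consists of dilation by $p^m$, a translation, and the permutation that sorts the $\rho(t_i)$. Its local degree is the sign of this permutation. The coefficient of $e'$ in $\Phi_\#(e)$ is the sum of these signs over $F$ [H, Proposition 2.30].

Given $t\in F$, mark for each $i<j$ the first place at which the expansions of $t_i$ and $t_{i+1}$ differ. Let $l$ be the least unmarked place, so that $l\le j\le m$. Define $Tt$ by adding 1 modulo $p$, without carrying, to the $l$-th digit of every $t_i$.

This operation changes neither the set of places where $t_i$ and $t_{i+1}$ differ nor their digits at the first such place. So $Tt$ is still increasing and has the same $l$. The numbers $\rho(t_i)\ne0$ are unchanged, and all the $\beta(t_i)$ are translated by the same element of $A_m$. Hence $Tt\in D_j$ and $\Phi(Tt)=\Phi(t)$, with the same local degree.

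Thus $T$ splits $F$ into orbits of size $p$, on each of which the local degree is constant. The sum of the local degrees is therefore $0$ modulo $p$. ∎

## 3. Replacing the simplices

Let $\Lambda$ be a finite group. A *$\Lambda$-complex* is a finite complex of convex polytopes with an action of $\Lambda$ that maps cells affinely onto cells. Call it *subdivided* if it is the barycentric subdivision of a $\Lambda$-complex.

In a subdivided complex $K$, label each vertex by the dimension of the cell whose barycentre it is. The labels are invariant, and they are distinct on each simplex. Consequently
$$\text{no two distinct points of a simplex lie in the same orbit,}\tag{1}$$
and $K/\Lambda$ is a $\Delta$-complex whose closed cells are homeomorphic images of the simplices of $K$. We write $K^1$ and $\sigma^1$ for 1-skeleta.

Let $\pi:K'\to K$ be a map from a $\Lambda'$-complex to a $\Lambda$-complex, equivariant along a surjection $\Lambda'\to\Lambda$. Call $\pi$ *full* if, for every invariant subcomplex $L\subset K$, the set $L'=\pi^{-1}(L)$ is a subcomplex and
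$$H_*(K'/\Lambda',L'/\Lambda')\to H_*(K/\Lambda,L/\Lambda)$$
is onto. Compositions of full maps are full, and so is the projection $K\times I\to K$. Subdividing the source preserves fullness.

**Lemma 4.** *Let $K$ be a subdivided $\Lambda$-complex. For some $k\ge1$ there are a $(\Lambda\times A_k)$-complex $K'$ with $\dim K'\le\dim K$, a full map $\mu:K'\to K$, and a map $r:K'\to K^1$, such that $\mu(x)$ and $r(x)$ always lie in a common simplex.*

The map $r$ is not required to be equivariant.

*Proof.* Put
$$K[k]=\bigcup_{\sigma\in K}(\sigma^1)^{A_k}\subset (K^1)^{A_k}.$$
This is a $(\Lambda\times A_k)$-complex with cubical cells. Here $\Lambda$ acts on each coordinate and $A_k$ translates the indices. Define
$$r(x)=x_0,\qquad \mu(x)=p^{-k}\sum_{a\in A_k}x_a ,$$
taking the average in any simplex that contains all the $x_a$. Both $r(x)$ and $\mu(x)$ lie in that simplex. The map $\mu$ is $\Lambda$-equivariant and $A_k$-invariant. An average of points of a simplex lies in a face only if all the points do. So $\mu^{-1}(L)=L[k]$ for every subcomplex $L$.

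Let $Q_k=K[k]/(\Lambda\times A_k)$, with induced map $\bar\mu:Q_k\to K/\Lambda$. Repeating coordinates gives inclusions $Q_k\subset Q_{k+1}$ compatible with $\bar\mu$.

Let $c$ be a closed cell of $K/\Lambda$, the image of a simplex $\sigma$. Its preimage $Q_k(c)\subset Q_k$ is the image of $(\sigma^1)^{A_k}$. By (1), this is a copy of $P_k(\sigma^1)$. These spaces are path connected, so Lemma 3 shows that
$$S(c)=\bigcup_k S_*(Q_k(c))$$
has zero reduced homology.

By acyclic carriers, there is an augmentation-preserving chain map $s$ on the simplicial chains of $K/\Lambda$ with $s(c)\in S(c)$. There are finitely many cells, so $s$ takes values in $S_*(Q_k)$ for one $k\ge1$. Fix this $k$.

Both $\bar\mu_\#s$ and the inclusion of simplicial into singular chains send each cell $c$ into $S_*(c)$. Since $c$ is contractible, they are joined by a chain homotopy with the same property. For an invariant subcomplex $L$, all these maps pass to relative chains. Thus $s_*$ is a right inverse of
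$$\bar\mu_*:H_*\big(Q_k,\bar\mu^{-1}(L/\Lambda)\big)\to H_*(K/\Lambda,L/\Lambda),$$
and $\mu:K[k]\to K$ is full.

Finally, let $d=\dim K$, and let $K'$ be the $d$-skeleton of the barycentric subdivision of $K[k]$. Every relative class of $Q_k$ of degree at most $d$ comes from its $d$-skeleton, and the target has no homology above degree $d$. So $\mu|K'$ is still full. ∎

For example, take $p=2$, $k=1$ and a triangle $\sigma$. Then $P_1(\sigma^1)$ is the Möbius band of unordered pairs of points on a circle, the block from which Pontryagin's surface is built.

## 4. Proof of Theorem 1

**The construction.** We define $G_i$-complexes $K_i$ and full maps $K_{i+1}\to K_i$. Let $G_0$ be trivial. Let $K_0=I^n$ if $n$ is finite, and let $K_0$ be a point if $n=\infty$.

Given $K_i$, fix a metric on it. Subdivide it barycentrically, at least once, until the image of each simplex in each of $K_0,\dots,K_i$ has diameter less than $2^{-i}$. Apply Lemma 4 to obtain $k_i\ge1$, $K_i'$, $\mu_i$ and $r_i$. Put
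$$G_{i+1}=G_i\times A_{k_i},\qquad K_{i+1}=\begin{cases}K_i'&\text{if }n<\infty,\\ K_i'\times I&\text{if }n=\infty,\end{cases}$$
with trivial action on $I$. The bonding map is $\mu_i$, preceded by the projection to $K_i'$ if $n=\infty$.

The group $\varprojlim G_i\cong G$ acts continuously on the compactum $X=\varprojlim K_i$. Moreover,
$$Y:=X/G=\varprojlim K_i/G_i .$$
Indeed, an inverse sequence of nonempty finite sets has nonempty limit. Applied to a compatible sequence of orbits, this shows that the natural map $X/G\to\varprojlim K_i/G_i$ is onto. Applied to the sets $\{g\in G_i:gx_i=x_i'\}$, it shows that the map is injective. By compactness it is a homeomorphism.

**Upper bounds.** Consider the map $X\to K_i'\xrightarrow{r_i}K_i^1$ to a graph. If $x$ and $x'$ have the same image, then their coordinates in $K_i$ lie in intersecting simplices. So their coordinates in $K_0,\dots,K_i$ are within $2^{1-i}$ of each other. The diameters of the fibres therefore tend uniformly to zero as $i\to\infty$, and $\dim X\le1$.

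If $n$ is finite, the maps $Y\to K_i/G_i$ show in the same way that $\dim Y\le n$.

**Lower bounds.** Call an invariant map $f:K_i\to I^d$ *good* if $L=f^{-1}(\partial I^d)$ is a subcomplex and
$$H_d(K_i/G_i,L/G_i)\to H_d(I^d,\partial I^d)$$
is onto.

The bonding maps are full, so a good map stays good when composed with them. Dually, the generator of $H^d(I^d,\partial I^d)$ has nonzero pullback to the orbit space at every later stage. Let $\bar f:Y\to I^d$ be the induced map. By continuity of Čech cohomology, the generator has nonzero pullback in $\check H^d(Y,\bar f^{-1}\partial I^d)$. Hence $\bar f$ is essential and $\dim Y\ge d$.

If $n$ is finite, the identity of $K_0=I^n$ is good, so $\dim Y=n$.

If $n=\infty$, start with the good map $f_0:K_0\to I^0$ and put
$$f_{d+1}=(f_d\circ\mu_d)\times\mathrm{id}_I:\ K_d'\times I\to I^{d+1}.$$
Each $f_d$ is good by induction: use the fullness of $\mu_d$, then take the cross product with the fundamental class of $(I,\partial I)$. Together these maps define a map $Y\to I^{\mathbb N}$ whose projection to the first $d$ coordinates is essential for every $d$.

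The projection to any subset of these coordinates is also essential. A deformation of it into the boundary, with the other coordinates held fixed, would deform $\bar f_d$ into $\partial I^d$. Essential maps are onto, so $Y\to I^{\mathbb N}$ is onto by compactness. Thus $Y$ is strongly infinite-dimensional.

Finally, the orbit map is open and closed, so $\dim X=0$ would force $\dim Y=0$. Hence $\dim X=1$. ∎

The last observation also shows that dimension one is the least possible.

## 5. Complement: free actions

To make the action free we use the Borel construction. This section uses Shapiro's lemma and the Cartan–Leray spectral sequence of a regular covering [Br, III.6 and VII.7].

Regard $A_k$ as $A_k\times0\subset A_{k+1}$, and put $A=\bigcup A_k$. Let $E_k$ be the join of $k+1$ copies of $A_k$, a finite free $A_k$-complex. Then $E=\bigcup E_k$ is Milnor's contractible free $A$-complex. Let $*\in E/A$ be the image of the point $E_0$. For a finite connected graph $\Gamma$, put
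$$W=\bigcup_k\Gamma^{A_k},\qquad R(\Gamma)=(W\times E)/A=\bigcup_k(\Gamma^{A_k}\times E_k)/A_k .$$
All these unions have the direct limit topology.

**Lemma 5.** *The projection $R(\Gamma)\to E/A$ is an isomorphism on homology.*

*Proof.* The space $W$ is path connected. By the Cartan–Leray spectral sequence, it suffices to show that
$$H_i(A;H_j(W))=\varinjlim_k H_i\big(A_k;H_j(\Gamma^{A_k})\big)$$
vanishes for $j\ge1$. Fix $k$, choose $m$ with $p^m>j$, and put $C=A_k\times A_m$ and $N=H_j(\Gamma^C)$.

By the Künneth formula, $N$ has a basis of tensors with exactly $j$ factors taken from a fixed basis of $H_1(\Gamma)$ and all other factors equal to $1\in H_0(\Gamma)$. The group $C$ permutes the lines spanned by these tensors. The stabilizer of a line permutes its $j$ positions freely, so it has order at most $j$. It acts trivially on the line, because $|\mathbb F_p^\times|$ is prime to $p$. Hence
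$$N\cong\bigoplus_\lambda\mathbb F_p[C/C_\lambda],\qquad |C_\lambda|\le j .$$

Let $\varepsilon:N\to\bigoplus_\lambda\mathbb F_p$ be the direct sum of the augmentations. By Shapiro's lemma, the map it induces on $H_i(C;-)$ is the direct sum of the maps $H_i(C_\lambda)\to H_i(C)$. These are injective, because every subgroup of $C$ is a direct summand.

The image of $H_j(\Gamma^{A_k})$ in $N$ is fixed by $A_m$. Since $|A_m|>|C_\lambda|$, every $A_m$-orbit in $C/C_\lambda$ has size divisible by $p$. So $\varepsilon$ kills this image. As $\varepsilon_*$ is injective, the map $H_i(A_k;H_j(\Gamma^{A_k}))\to H_i(C;N)$ is zero. ∎

*Proof of Theorem 2.* In the proof of Lemma 4, replace $K[k]$ by $K[k]\times E_k$. Let $A_k$ act diagonally and $\Lambda$ act on the first factor. Define $\mu$ and $r$ using the first factor. The union of the spaces $Q_k(c)$ is now $R(\sigma^1)$.

Let $S(c)$ consist of the singular chains of $R(\sigma^1)$ whose image in $S_*(E/A)$ lies in $S_*(*)$. These subcomplexes increase with $c$. The projection $R(\sigma^1)\to E/A$ has a section, given by a constant family, so it is onto on singular chains. By Lemma 5 its kernel has zero homology. The surjection $S(c)\to S_*(*)$ has the same kernel, so $S(c)$ has zero reduced homology. With this carrier, the rest of the proof of Lemma 4 is unchanged.

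If $\Lambda$ acts freely on $K$, then $\Lambda\times A_k$ acts freely on $K[k]\times E_k$. Indeed, if $(g,a)$ fixes $(x,e)$, then $a$ fixes $e$ and $g$ fixes $\mu(x)$, so both are trivial. In §4, each $G_i$ therefore acts freely on $K_i$, and so $G$ acts freely on $X$. ∎
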